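# Reliability Function of MIMO Channels Without Channel Knowledge: Large-$N$ Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karadimitrakis, Moustakas and Couillet computed a Gallager exponent for the Rayleigh block-fading MIMO channel when the blocklength and the antenna numbers grow in proportion. Their exponent is an achievability bound. It also assumes that the receiver is given the channel for free, although in this regime training takes a fixed fraction of the block. We remove that assumption and determine the error exponent of the best code. For every SNR, all dimension ratios and any fixed number of fading blocks, the reliability function exists above a critical rate and equals a variational formula over input and output eigenvalue densities. The critical rate is strictly below capacity and tends to zero as the coherence time grows. We also prove a version for all finite dimensions, with an explicit error term. The converse rests on a concentration inequality, derived from total positivity, for a Coulomb gas weighted by a power of the Harish-Chandra–Itzykson–Zuber integral.

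**Index Terms:** Error exponent, Gallager bound, large deviations, noncoherent MIMO, sphere packing.

## I. Introduction

Wireless links increasingly use large antenna arrays to carry short packets with high reliability. The time for which the channel stays constant is then comparable to the number of antennas, and neither the ergodic nor the outage capacity describes the performance. The relevant quantity is the reliability function, the exponential rate at which the error probability of the best code decays. For a memoryless channel used many times, Gallager's bound [2] and the sphere-packing bound [3] determine it above a critical rate. That theory does not cover a codeword that sees only a few fading blocks, since its symbols are coupled through the same channel matrices.

For a receiver that knows the channel, Shin and Win [4] evaluated Gallager's bound with Gaussian inputs. Karadimitrakis, Moustakas and Couillet [1] found its limit when the blocklength $T$ and the numbers $N$ and $K$ of transmit and receive antennas grow at fixed ratios. They used the Coulomb gas method that had given the outage exponent [5], and near the ergodic rate they recovered the achievability bound of Hoydis et al. [6]. Two questions remain. The exponent of [1] belongs to one input ensemble and is not shown to be optimal. Moreover, as its authors point out, the cost of learning the channel is significant when $T$ is comparable to $N$.

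Without channel knowledge, Marzetta and Hochwald [7] showed that isotropic inputs achieve capacity, and Hassibi and Marzetta [8] computed the output density for unitary inputs. Capacity is known at high SNR [9], [10]. Random coding exponents were studied in [11], and reliability in the wideband limit in [12]. Finite-blocklength bounds and expansions for fixed arrays appear in [13]–[15]. To our knowledge, the reliability function has not been determined at fixed SNR when the dimensions grow together.

In this paper we answer both questions at once. We take the channel and scaling of [1], give the receiver no side information, and find the exponent of the optimal error probability at all rates above a critical rate. Achievability follows from Gallager's bound and the limit of spherical integrals due to Guionnet and Zeitouni [16]. The main difficulty is the converse. It requires the information density to concentrate under an exponentially tilted channel, for every input spectrum, with no independence available inside a block. We obtain this from an inequality of Skandera [18] for totally positive matrices. The argument works for Gallager parameters $\rho<1$, which matches the range of the random coding bound.

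### A. Outline and Notations

Section II states the model and the results, Section III discusses them, and Section IV concludes. Proofs are in the appendices.

We write $\|\cdot\|$ for the Frobenius norm, $dU$ for Haar probability measure on the unitary group, and $\Delta(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$. On $\mathbb C^{K\times\tau}$, $dY$ is Lebesgue measure divided by $\pi^{K\tau}$. The image of a measure $\nu$ under $x\mapsto\min(x,b)$ is $\nu^{[b]}$. Logarithms are natural. Unless stated otherwise, $c$ is a positive absolute constant that may change from line to line.

## II. Problem Formulation and Results

### A. Channel Model

A codeword of length $T=Q\tau$ spans $Q$ fading blocks:

$$
Y_q=H_qX_q+\sigma W_q,\qquad q=1,\dots,Q. \tag{1}
$$

Here $X_q\in\mathbb C^{N\times\tau}$. The matrices $H_q\in\mathbb C^{K\times N}$ and $W_q\in\mathbb C^{K\times\tau}$ are independent, with i.i.d. $\mathcal{CN}(0,1/N)$ and $\mathcal{CN}(0,1)$ entries respectively. Neither terminal knows $H_q$. Every codeword satisfies $\sum_q\|X_q\|^2\le NT$, and $P=\sigma^{-2}$ is the SNR. Let $P_e^*(M)$ be the infimum of the average error probability over all codes with $M$ messages.

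After division by $\sigma$, the output $Y_q$ has density $p_{\Sigma_q}$, where

$$
p_\Sigma(Y)=(\det\Sigma)^{-K}e^{-\operatorname{Tr}\Sigma^{-1}Y^\dagger Y},\qquad \Sigma_q=I_\tau+\frac PN X_q^\dagger X_q. \tag{2}
$$

We identify a codeword with $(\Sigma_1,\dots,\Sigma_Q)$. Its *profile* is $\mathbf s=(s_1,\dots,s_Q)$, where $s_q$ lists the eigenvalues of $\Sigma_q$. A tuple of Hermitian matrices is a codeword exactly when its profile is *admissible*:

$$
s_{qj}\ge1,\qquad \#\{j:s_{qj}>1\}\le N,\qquad \sum_{q,j}(s_{qj}-1)\le TP. \tag{3}
$$

### B. Gallager Exponent for Isotropic Inputs

For $s\in[1,\infty)^\tau$ and $t>0$, define

$$
h_s(Y)=\int e^{-\operatorname{Tr}U\operatorname{diag}(s)^{-1}U^\dagger Y^\dagger Y}\,dU,\qquad \Lambda_s(t)=\log\int h_s(Y)^t\,dY. \tag{4}
$$

The Harish-Chandra–Itzykson–Zuber (HCIZ) integral $h_s$ depends only on the $m=\min(K,\tau)$ largest eigenvalues $\lambda$ of $Y^\dagger Y$, and we also write it as $h_s(\lambda)$.

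Draw $\Sigma=U\operatorname{diag}(s)U^\dagger$ with $U$ Haar distributed. Rescaling $Y$ shows that Gallager's function of this input is

$$
\begin{aligned}
g_s(\rho)&=-\log\int\Big(\int p_\Sigma(Y)^{\frac1{1+\rho}}\,dU\Big)^{1+\rho}dY\\
&=K\sum_j\log s_j-K\tau\log(1+\rho)-\Lambda_s(1+\rho).
\end{aligned}\tag{5}
$$

With independent rotations in the blocks it is $g_{\mathbf s}=\sum_qg_{s_q}$. This function is smooth and concave on $[0,\infty)$, it vanishes at $0$, and $g_{\mathbf s}'(0)$ is the mutual information $I(\mathbf s)$. Gallager's bound [2] gives

$$
-\log P_e^*(M)\ge\mathcal E(\log M),\qquad \mathcal E(R)=\sup_{\mathbf s\text{ admissible}}\ \max_{0\le\rho\le1}\,[g_{\mathbf s}(\rho)-\rho R]. \tag{6}
$$

### C. The Reliability Function

Let $N\to\infty$ with $Q$ and $P$ fixed and

$$
T/N\to\alpha>0,\qquad K/N\to\beta>0,\qquad \gamma=\alpha/Q.
$$

Input and output spectra are described by

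$$
\mu_N=\frac1N\sum_{j\le\tau}\delta_{s_j},\qquad \nu_N=\frac1N\sum_{i\le m}\delta_{\lambda_i/N}.
$$

We tacitly rescale them by factors $1+o(1)$ so that their masses are $\gamma$ and $\min(\beta,\gamma)$.

Let $\mathcal M$ be the set of tuples $\boldsymbol\mu=(\mu_1,\dots,\mu_Q)$ of compactly supported measures of mass $\gamma$ on $[1,\infty)$ such that

$$
\mu_q((1,\infty))\le1,\qquad \sum_q\int(s-1)\,d\mu_q\le\alpha P. \tag{7}
$$

Let $\mathcal N$ be the set of measures on $[0,\infty)$ with mass $\min(\beta,\gamma)$ and finite mean. With $0\log0=0$, the Coulomb entropy of $\nu\in\mathcal N$ is

$$
\begin{aligned}
\chi(\nu)={}&\iint\log|x-y|\,d\nu\,d\nu+|\beta-\gamma|\int\log x\,d\nu+\tfrac32\beta\gamma\\
&-\tfrac12\big[\beta^2\log\beta+\gamma^2\log\gamma-(\beta-\gamma)^2\log|\beta-\gamma|\big].
\end{aligned}\tag{8}
$$

By [16], whenever $\mu_N\to\mu$ and $\nu_N\to\nu$ weakly with uniformly bounded supports, the limit

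$$
S(\mu,\nu)=\lim_{N\to\infty}N^{-2}\log h_s(\lambda) \tag{9}
$$

exists and depends only on $\mu$ and $\nu$. Section III-A recalls its explicit form. For general $\nu\in\mathcal N$, let $S(\mu,\nu)$ be the decreasing limit of $S(\mu,\nu^{[b]})$ as $b\to\infty$. Define

$$
E_0(\rho,\boldsymbol\mu)=\sum_{q=1}^Q\Big\{\beta\!\int\!\log s\,d\mu_q-\beta\gamma\log(1+\rho)-\sup_{\nu\in\mathcal N}\big[\chi(\nu)+(1+\rho)S(\mu_q,\nu)\big]\Big\}, \tag{10}
$$

$$
E(r)=\sup_{\boldsymbol\mu\in\mathcal M}\ \max_{0\le\rho\le1}\,\big[E_0(\rho,\boldsymbol\mu)-\alpha\rho r\big]. \tag{11}
$$

Appendix C shows that $E_0$ is concave in $\rho\ge0$. In terms of its one-sided derivatives in $\rho$, set

$$
C=\frac1\alpha\sup_{\boldsymbol\mu\in\mathcal M}\partial^+E_0(0,\boldsymbol\mu),\qquad r_{cr}=\frac1\alpha\sup_{\boldsymbol\mu\in\mathcal M}\partial^-E_0(1,\boldsymbol\mu). \tag{12}
$$

**Theorem 1.** *Let $\alpha,\beta,P>0$ and $Q\ge1$ be arbitrary, and let $(\log M)/(NT)\to r>0$.*

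*(i) If $r>r_{cr}$, then*

$$
\lim_{N\to\infty}-\frac1{N^2}\log P_e^*(M)=E(r).
$$

*For every $r>0$, the lower limit is at least $E(r)$.*

*(ii) The rate $C$ is the capacity: $E(r)>0$ for $r<C$, and $P_e^*(M)\to1$ for $r>C$.*

*(iii) The critical rate satisfies $r_{cr}<C$ and $r_{cr}\le\frac\beta\gamma\log(1+\gamma P)$.*

The proof is in Appendices C and D.

**Remark 1.** The converse covers all codes and all decoders. The exponent is attained by codes whose codewords share the same singular values and differ only by isotropic rotations in time.

**Remark 2.** There is no condition on $N$, $K$ and $\tau$ beyond proportional growth. In particular $Q=1$ is allowed, so the whole codeword may see a single channel matrix.

The converse comes from a statement that needs no limit.

**Theorem 2.** *Let $N,K,\tau,Q$ and $P$ be arbitrary, and let $0<\rho_1<1$. Put $n=\max(K,\tau)$, $R_1=\sup_{\mathbf s}g_{\mathbf s}'(\rho_1)$ over admissible profiles, and*

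$$
\eta=c\,Q\,n^{7/4}\sqrt{\frac{2+P}{1-\rho_1}}. \tag{13}
$$

*If $\log M\ge R_1+\eta$, then*

$$
\mathcal E(\log M)\le-\log P_e^*(M)\le\mathcal E(\log M)+\eta. \tag{14}
$$

*When $K\ge\tau$, the same statement holds with*

$$
\eta=c\Big[\sqrt{\frac{KT}{1-\rho_1}}+T\log\big(2+K\log(1+TP)\big)\Big]. \tag{15}
$$

The proof is in Appendices A and B.

**Remark 3.** In the proportional regime, the main term of (14) has order $N^2$ at rates below capacity. The error (15) is $O(N\log N)$, and it depends on the SNR only through $\log\log P$.

## III. Analysis

### A. The Coulomb Gas and Evaluation of $E(r)$

We have $S(\mu,\nu)=\gamma^2\mathcal I(a,b)$. Here $a$ is the law of $-1/s$ under $\mu/\gamma$, and $b$ is the law of $x/\gamma$ under $(\nu+(\gamma-\beta)^+\delta_0)/\gamma$. Write $\mathcal L(a)=\iint\log|x-y|\,da\,da$. For compactly supported laws with finite $\mathcal L$, Matytsin's formula [20], proved in [16], [21], is

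$$
\mathcal I(a,b)=\frac12\int x^2\,d(a+b)-\frac{\mathcal L(a)+\mathcal L(b)}2-\frac34-\frac12\inf\int_0^1\!\!\int\Big(v^2+\frac{\pi^2}3\varrho^2\Big)\varrho\,dx\,dy.
$$

The infimum is over flows $\partial_y\varrho+\partial_x(\varrho v)=0$ from $a$ to $b$. Other laws are reached by continuity. Numerical evaluation of this limit is treated in [22]. Our proofs use only the existence of (9).

The formula explains the role of $\rho=1$. In (10), the spherical integral screens the repulsion between output eigenvalues and leaves it with strength $(1-\rho)/2$. For $\rho<1$ some repulsion survives. Convexity of this kind was used for other matrix models in [21]. Proposition 1 below is a finite-size counterpart that allows repeated input eigenvalues and $K<\tau$.

The outer optimization in (11) is finite-dimensional up to an explicit error. Restricting each $\mu_q$ to the grid $\{1,1+1/L,\dots,L\}$, for an integer $L\ge2$, lowers $E(r)$ by at most $\alpha\beta(2+P)/L$. This follows from (23), (24) and Lemma 2.

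### B. Dependence on the Coherence Time and Comparison with [1]

By Theorem 1(iii), $r_{cr}=O(\gamma^{-1}\log\gamma)$. Any fixed positive rate is therefore covered once $\tau/N$ is large enough. For short blocks the interval $(r_{cr},C)$ is still nonempty.

The authors of [1] suggest accounting for training by replacing $\alpha$ with $\alpha-1$. Any scheme that sends pilots inside the block is a code for (1), whatever their number and power. Above $r_{cr}$, $E(r)$ bounds the exponent of every such scheme, and it is the exact value when estimation and decoding are optimized jointly.

### C. Impact of Fading

Fix $\gamma$ and take all $\mu_q$ equal in (11). This shows that the exponent for $Q$ blocks is at least $Q$ times the exponent for one block. The supremum also allows unequal powers and unequal numbers of active antennas across blocks. Theorem 1 shows that mixing several profiles within one codebook gains nothing more.

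## IV. Conclusion

We have determined the reliability function of the large Rayleigh block-fading MIMO channel without channel knowledge, at every SNR and at all rates between a critical rate and capacity. Gallager's bound with an optimized isotropic input is tight in this range, up to an explicit finite-size error.

Two cases are not settled. Below $r_{cr}$ we prove only achievability, and since (12) maximizes over all profiles, the formula may remain valid somewhat below that rate. We also do not determine the reliability function when the channel is revealed to the receiver, as in [1]. The output density then no longer depends on the spectrum of a single matrix, and our argument does not apply.

## Appendix A: Concentration of the Information Density

### A. The Tilted Law

Fix one block with spectrum $s$, drop $s$ from the notation, and let $t=1+\rho\in[1,2)$. For a unitary $U$ and $Z\in\mathbb C^{K\times\tau}$, put

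$$
A=U\operatorname{diag}(s)^{-1}U^\dagger,\qquad f=\operatorname{Tr}AZ^\dagger Z,\qquad \ell=-f-\log h(Z).
$$

Give $(U,Z)$ the probability law

$$
e^{-f}\,h(Z)^{t-1}e^{-\Lambda(t)}\,dU\,dZ.
$$

The marginal density of $Z$ is $\pi_t=h^te^{-\Lambda(t)}$. Both $h$ and $dZ$ are invariant under right multiplication by unitary matrices. Hence $U$ is Haar distributed, and the conditional law of $\ell$ given $U$ does not depend on $U$.

Let $v_U$ be the conditional density of $Z$. Let $\tilde p_U$ be the true density of $Y/\sqrt t$ when $A^{-1}$ is sent. By (2) and (5),

$$
v_U=\pi_t\,e^{\ell},\qquad \tilde p_U=v_U\,e^{\rho\ell-g(\rho)}. \tag{16}
$$

A change of variables gives $\log\int h(\sqrt\theta Z)^t\,dZ=\Lambda(t)-K\tau\log\theta$. Differentiating once and twice at $\theta=1$ yields

$$
t\,\mathbb Ef=K\tau,\qquad t^2\operatorname{Var}(\mathbb E[f|Z])+t\,\mathbb E\operatorname{Var}(f|Z)=K\tau.
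$$

Also, $\log h$ has mean $\Lambda'(t)$ and variance $\Lambda''(t)$. Therefore

$$
\mathbb E\ell=g'(\rho),\qquad \operatorname{Var}f\le K\tau,\qquad \operatorname{Var}\log h=\frac{K\tau}{t^2}-g''(\rho). \tag{17}
$$

It remains to control $\log h$. Under $\pi_t$, the ordered eigenvalues have density

$$
w(\lambda)\propto\Delta(\lambda)^2\,h(\lambda)^t\prod_i\lambda_i^{|K-\tau|}=\Delta(\lambda)^{2-t}F(\lambda)^t\prod_i\lambda_i^{|K-\tau|},\qquad F=\Delta h. \tag{18}
$$

The derivative $-\partial\log h/\partial\lambda_i$ is an average of $A_{ii}$. Thus, if $s\in[1,L]^\tau$,

$$
-1\le\frac{\partial\log h}{\partial\lambda_i}\le-\frac1L. \tag{19}
$$

### B. Arbitrary Dimensions

**Proposition 1.** *If $s\in[1,L]^\tau$ and $1\le t<2$, then*

$$
\mathbb E\,|\log h-\mathbb E\log h|\le\frac{cLn^{3/2}}{\sqrt{2-t}}.
$$

*Proof.* Let $\lambda,\lambda'$ be independent samples from (18). Sort their $2m$ points, which are almost surely distinct. Let $\lambda^o$ and $\lambda^e$ consist of the points in odd and even positions. We compare the splitting $(\lambda,\lambda')$ with this alternating splitting.

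*Step 1: Sorting increases $F$.* We claim that

$$
F(\lambda)F(\lambda')\le F(\lambda^o)F(\lambda^e). \tag{20}
$$

We use Skandera's inequality [18], in the form given in [19, Sec. 6]. Let $D_I$ denote the maximal minors of a totally positive matrix with $\tau$ rows, and let $I,J$ be column sets of size $\tau$. If $I^o$ and $I^e$ occupy the odd and even positions in the sorted multiset union of $I$ and $J$, then $D_ID_J\le D_{I^o}D_{I^e}$.

Suppose first that $m=\tau$ and the $s_j$ are distinct. The HCIZ formula [23] says that $F(\lambda)$ is a constant multiple of $|\det(e^{-\lambda_i/s_j})|$. The kernel $e^{xy}$ is totally positive, so (20) follows.

If $m<\tau$, append the same $\tau-m$ distinct small positive numbers to $\lambda$ and $\lambda'$. Sorting places one copy of each in both $\lambda^o$ and $\lambda^e$. The Vandermonde factors involving these numbers are equal on the two sides. Cancel them and let the numbers tend to zero. Repeated $s_j$ are handled by continuity.

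*Step 2: Sorting increases $\Delta$ by a definite amount.* Let $j(x)$ and $j'(x)$ count the points of $\lambda$ and $\lambda'$ in $[0,x]$. Put $k=j-j'$, let $\kappa\in\{0,1\}$ be the parity of $k$, and define

$$
D=\int_0^\infty\big(k(x)^2-\kappa(x)\big)\frac{dx}x.
$$

We claim that

$$
\Delta(\lambda)\Delta(\lambda')\le e^{-D/4}\,\Delta(\lambda^o)\Delta(\lambda^e). \tag{21}
$$

For $x<y$, write

$$
\log(y-x)=\tfrac12\log(xy)+\tfrac12u-\varphi(u),\qquad u=\log(y/x),\quad \varphi(u)=-\log(1-e^{-u}).
$$

Sum this identity over pairs of points lying in the same half of a splitting. The first term gives the same sum for every splitting.

The sum of the values $u$ is

$$
\int\big[j(m-j)+j'(m-j')\big]\frac{dx}x=\int\Big[m(j+j')-\frac{(j+j')^2+k^2}2\Big]\frac{dx}x.
$$

For the alternating splitting, $k^2$ is replaced by $\kappa$. The second term therefore gains exactly $D/4$.

Finally, $\varphi(u)=\int_0^\infty(z-u)^+\varphi''(z)\,dz$ with $\varphi''>0$. On the logarithmic axis, $(z-u)^+$ is the measure of the set of intervals of length $z$ that contain both points. An interval contains the fewest same-half pairs when its points are divided as evenly as possible, and the alternating splitting does this for every interval. It therefore minimizes the sum of $\varphi$, a classical fact about convex repulsion [24]. This proves (21).

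*Step 3: The discrepancy $D$ is small.* Condition on the union of the two samples. Each splitting has conditional probability proportional to $w(\lambda)w(\lambda')$. By (18), (20) and (21), this probability is at most $e^{-(2-t)D/4}$ times that of the alternating splitting, and hence at most $e^{-(2-t)D/4}$. There are at most $4^m$ splittings, so their conditional entropy is at most $m\log4$. Taking the expectation of minus the logarithm of the probability gives

$$
\mathbb ED\le\frac{6m}{2-t}.
$$

*Step 4: The largest eigenvalue.* Let $b$ be the largest of the $2m$ points. Consider the Wishart law of the eigenvalues of $Z^\dagger Z$ when $Z$ has i.i.d. $\mathcal{CN}(0,L/t)$ entries. Relative to this law, (18) has density proportional to $h^t\exp(t\sum_i\lambda_i/L)$. By (19), this density is nonincreasing in every coordinate.

The ordered Wishart density is a product of one-variable factors and factors $((\lambda_j-\lambda_i)^+)^2$, so it is log-supermodular. By the FKG inequality [25], the mean of $\lambda_{\max}^2$ under (18) is at most its Wishart mean. The standard bound on the operator norm of a Gaussian matrix then gives $\mathbb Eb^2\le cL^2n^2$.

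*Step 5: Conclusion.* Use (19), the bound $|k|\le1+\sqrt{k^2-\kappa}$, and Cauchy–Schwarz:

$$
|\log h(\lambda)-\log h(\lambda')|\le\sum_i|\lambda_i-\lambda_i'|=\int_0^b|k|\,dx\le b\,(1+\sqrt D).
$$

Steps 3 and 4 bound the expectation of the right side by $cLn\sqrt{m/(2-t)}$. Jensen's inequality completes the proof. ∎

### C. The Case $K\ge\tau$

The next proof adapts the scaling argument used for the varentropy of log-concave densities in [26].

**Proposition 2.** *If $K\ge\tau$, then for every $s$ and $0\le\rho<1$,*

$$
-g_s''(\rho)\le\frac{\tau(\tau-1)}{1-\rho^2}.
$$

*Proof.* The eigenvalues of the leading principal submatrices of $U^\dagger\operatorname{diag}(\lambda)U$ are uniformly distributed on the polytope of interlacing arrays with top row $\lambda$ [27]. This polytope has volume proportional to $\Delta(\lambda)$. The diagonal entries of the matrix are differences of row sums of the array.

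Thus $F(\lambda)$ is, up to a constant, the integral over this polytope of the exponential of a linear function. The interlacing constraints are jointly linear in $\lambda$ and the array. By Prékopa's theorem [28], $F$ is log-concave on the ordered chamber. So is $\Delta$.

Put $d_0=\tau(\tau-1)/2$. Up to a factor independent of $t$,

$$
\begin{aligned}
e^{-g(t-1)}&=\int\Delta(\lambda)^2\,h(\lambda/t)^t\prod_i\lambda_i^{K-\tau}\,d\lambda\\
&=t^{td_0}(2-t)^{(2-t)d_0}\int F\Big(\frac\lambda t\Big)^t\Delta\Big(\frac\lambda{2-t}\Big)^{2-t}\prod_i\lambda_i^{K-\tau}\,d\lambda.
\end{aligned}
$$

The perspective of a concave function is concave, so the last integrand is jointly log-concave in $(\lambda,t)$ for $0<t<2$. By Prékopa's theorem, its integral is log-concave in $t$. Hence $-g''\le d_0\big(t^{-1}+(2-t)^{-1}\big)$, as claimed. ∎

## Appendix B: Proof of Theorem 2

For $Q$ blocks, take the product of the tilted laws and let $\ell$ be the sum over blocks. Then (16) holds with $g=g_{\mathbf s}$. Call $d$ a *tolerance* for $\mathbf s$ if

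$$
\Pr\big(|\ell-g_{\mathbf s}'(\rho)|>d\big)\le\tfrac14\qquad\text{for all }\rho\in[0,\rho_1].
$$

Combine (17) with Propositions 1 and 2, using Markov's and Chebyshev's inequalities respectively. This gives the tolerances

$$
d=\frac{cQLn^{3/2}}{\sqrt{1-\rho_1}}\ \text{ if all }s_{qj}\le L,\qquad d=c\sqrt{\frac{KT}{1-\rho_1}}\ \text{ if }K\ge\tau. \tag{22}
$$

### A. Codes with One Profile

This step is the classical change of measure for constant-composition codes [3], [29].

**Lemma 1.** *Suppose that all $M$ codewords have profile $\mathbf s$, that $d$ is a tolerance, and that $\log M\ge g_{\mathbf s}'(\rho_1)+d+\log4$. Then every decoder satisfies*

$$
-\log P_e\le\max_{0\le\rho\le1}\,[g_{\mathbf s}(\rho)-\rho\log M]+2d+\log8.
$$

*Proof.* Write $g=g_{\mathbf s}$ and $R=\log M-d-\log4$. If $g'(0)\le R$, take $\rho=0$. Otherwise choose $\rho\in(0,\rho_1]$ with $g'(\rho)=R$. In both cases $g'(\rho)\le R$ and $\rho g'(\rho)=\rho R$.

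For message $i$, let $v_i$ and $\ell_i$ be as in (16). Let $\mathcal D_i$ be its decoding region in the variable $Z=Y/\sqrt t$, and let $\mathcal G_i=\{|\ell_i-g'(\rho)|\le d\}$. Then $v_i(\mathcal G_i)\ge3/4$. The decoding regions are disjoint, so

$$
\frac1M\sum_iv_i(\mathcal D_i\cap\mathcal G_i)\le\frac{e^{R+d}}M\sum_i\pi_t(\mathcal D_i)\le\frac14.
$$

The average of $v_i(\mathcal G_i\setminus\mathcal D_i)$ is therefore at least $1/2$. On $\mathcal G_i$, (16) gives $\tilde p_i\ge v_i\,e^{\rho R-\rho d-g(\rho)}$. Hence $P_e\ge\frac12e^{\rho R-d-g(\rho)}$, which implies the claim. ∎

### B. Arbitrary Codes

Let $\phi$ satisfy $1\le\phi(s)\le s$, and replace each $\Sigma_q$ by $\phi(\Sigma_q)$. This preserves (3). Let $\delta$ bound $K\sum_{q,j}\log(s_{qj}/\phi(s_{qj}))$ over admissible profiles. Since $\Sigma^{-1}\preceq\phi(\Sigma)^{-1}$, (2) and (5) give

$$
\prod_qp_{\Sigma_q}\ge e^{-\delta}\prod_qp_{\phi(\Sigma_q)},\qquad g_{\mathbf s}(\rho)\le g_{\phi(\mathbf s)}(\rho)+\delta. \tag{23}
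$$

Suppose that there are at most $J$ rounded profiles. Some rounded profile $\mathbf s$ is shared by at least $M/J$ messages. By (23), the original error probability is at least $e^{-\delta}/J$ times that of this rounded subcode under the same decoder.

We use two roundings. For an integer $L\ge2$, the first is $\phi_L(s)=\lfloor L\min(s,L)\rfloor/L$. It satisfies $\log(s/\phi_L(s))\le(1+s)/L$, so we may take

$$
\delta=\frac{KT(2+P)}L,\qquad J=L^{2T}. \tag{24}
$$

The second is $\phi(s)=\exp(\lfloor K\log s\rfloor/K)$. For it we may take $\delta=T$ and $J=(1+K\log(1+TP))^T$.

With either rounding, Lemma 1 applied to the subcode gives

$$
-\log P_e\le\max_{0\le\rho\le1}\,[g_{\mathbf s}(\rho)-\rho\log M]+\delta+2\log J+2d+\log8, \tag{25}
$$

provided that $\log M\ge g_{\mathbf s}'(\rho_1)+\log J+d+\log4$.

To obtain (13), use $\phi_L$ with $L=\lceil n^{1/4}\sqrt{2+P}\rceil$ and the first tolerance in (22). To obtain (15), use the second rounding and the second tolerance. Together with (6), this proves Theorem 2. ∎

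## Appendix C: Proof of Theorem 1(i)

### A. The Limit of Gallager's Function

**Lemma 2.** *Let $s\in[1,L]^\tau$ with $L$ fixed, and suppose $\mu_N\to\mu$. For every $t>0$,*

$$
N^{-2}\Lambda_s(t)\to\Lambda_\mu(t):=\sup_{\nu\in\mathcal N}\,[\chi(\nu)+tS(\mu,\nu)].
$$

*Moreover, $\Lambda_\mu$ is differentiable at $1$, and $N^{-2}\Lambda_s'(1)\to\Lambda_\mu'(1)$.*

*Proof.* Let $\mathbb E_\theta$ refer to a matrix $Z$ with i.i.d. $\mathcal{CN}(0,1/\theta)$ entries. By Hiai and Petz [17], $\nu_N$ then satisfies a large deviation principle in the weak topology, with speed $N^2$ and good rate function

$$
J_\theta(\nu)=\theta\int x\,d\nu-\chi(\nu)-\beta\gamma\log\theta.
$$

The rate is infinite outside $\mathcal N$. We have

$$
\Lambda_s(t)=-K\tau\log\theta+\log\mathbb E_\theta\,e^{\Psi_\theta(\lambda)},\qquad \Psi_\theta=t\log h+\theta\sum_i\lambda_i.
$$

Fix $b$, and replace each $\lambda_i$ by $\min(\lambda_i,bN)$ in $\Psi_\theta$. By (9) and compactness, the resulting function divided by $N^2$ differs uniformly by $o(1)$ from $\Phi_{\theta,b}(\nu_N)$, where

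$$
\Phi_{\theta,b}(\nu)=tS(\mu,\nu^{[b]})+\theta\int\min(x,b)\,d\nu.
$$

The same argument shows that $\Phi_{\theta,b}$ is bounded and weakly continuous. Varadhan's lemma [30] therefore applies to the truncated expectation.

For $\theta=t$, (19) shows that $\Psi_\theta$ is nondecreasing in each coordinate. Truncation gives a lower bound, and letting $b$ increase yields $\liminf N^{-2}\Lambda_s(t)\ge\Lambda_\mu(t)$.

For $\theta=t/L$, $\Psi_\theta$ is nonincreasing and nonpositive, so truncation gives an upper bound. The functions $\Phi_{\theta,b}-J_\theta$ decrease with $b$, are upper semicontinuous, and have compact superlevel sets. Their suprema therefore converge to the supremum of their limit. This yields $\limsup N^{-2}\Lambda_s(t)\le\Lambda_\mu(t)$.

For the last assertion, put $\psi=\sqrt{-\log h}$. The posterior of $U$ given $Z$ has nonnegative relative entropy with respect to Haar measure, which means that $\mathbb E[f|Z]\le-\log h$. Since $A\preceq I$,

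$$
\|\nabla\log h\|\le2\sqrt{\mathbb E[f|Z]}\le2\psi.
$$

Thus $\psi$ is $1$-Lipschitz. At $t=1$ we may take $Z=G\operatorname{diag}(s)^{1/2}$ with $G$ standard complex Gaussian. Gaussian concentration [31] shows that $\xi=\psi-\mathbb E\psi$ is sub-Gaussian, with $\Pr(|\xi|>y)\le2e^{-y^2/L}$. Also $\mathbb E\psi^2\le\mathbb E\|Z\|^2\le LK\tau$.

Write $\psi^2-\mathbb E\psi^2=2\xi\,\mathbb E\psi+\xi^2-\mathbb E\xi^2$ and apply Cauchy–Schwarz to its exponential moment. For $|\epsilon|\le1/(4L)$ this gives

$$
0\le\Lambda_s(1+\epsilon)-\Lambda_s(1)-\epsilon\Lambda_s'(1)\le c_L(\epsilon^2K\tau+1).
$$

Divide by $N^2$, let $N\to\infty$, and then let $\epsilon\to0$ from both sides. ∎

Consequently, for uniformly bounded profiles converging to $\boldsymbol\mu$,

$$
N^{-2}g_{\mathbf s}(\rho)\to E_0(\rho,\boldsymbol\mu),\qquad N^{-2}I(\mathbf s)\to\partial^+E_0(0,\boldsymbol\mu). \tag{26}
$$

The first convergence is uniform on $[0,1]$, because the functions $\Lambda_s$ are convex on $(0,\infty)$. The limit $E_0$ is concave in $\rho\ge0$ and vanishes at $0$. Since (26) holds along every convergent sequence of profiles, $E_0(\rho,\cdot)$ is weakly continuous on measures supported in $[1,L]$.

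### B. Achievability and Converse

Every $\boldsymbol\mu\in\mathcal M$ is a limit of uniformly bounded admissible profiles. Take quantiles, set $o(N)$ entries equal to $1$, and shrink the numbers $s_{qj}-1$ by a factor $1-o(1)$. Then (6) and (26) give

$$
\liminf -N^{-2}\log P_e^*(M)\ge E(r).
$$

Now let $r>r_{cr}$, fix $L$, and take codes with $P_e\le2P_e^*(M)$. Apply the rounding $\phi_L$. Pass to a subsequence on which $-N^{-2}\log P_e$ tends to its upper limit and the profile selected in Appendix B converges to some $\boldsymbol\mu\in\mathcal M$.

We have $\partial^-E_0(1,\boldsymbol\mu)<\alpha r$. Left derivatives of concave functions are left-continuous, so $\partial^-E_0(\rho_1,\boldsymbol\mu)<\alpha r$ for some $\rho_1<1$. By concavity and (26),

$$
\limsup N^{-2}g_{\mathbf s}'(\rho_1)<\alpha r.
$$

Both $d$ and $\log J$ are $o(N^2)$, so (25) applies for large $N$. It gives

$$
\limsup -N^{-2}\log P_e^*(M)\le E(r)+\frac{\alpha\beta(2+P)}L.
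$$

Let $L\to\infty$. ∎

## Appendix D: Proof of Theorem 1(ii) and (iii)

In this appendix, constants may depend on $\alpha,\beta,P,Q$, but not on $L$ or $N$.

### A. Capacity

If $r<C$, then $\partial^+E_0(0,\boldsymbol\mu)>\alpha r$ for some $\boldsymbol\mu$, so $E(r)>0$.

Let $r>C$ and fix $L$. Regard the output as one $K\times T$ matrix, whose rows have block-diagonal covariance $\Sigma$. Put $\Sigma'=\phi_L(\Sigma)$, with profile $\mathbf s'$. Decompose $Y=Y_0+Y_1+Y_2$ into independent Gaussian matrices with row covariances

$$
\Sigma',\qquad (\Sigma-LI)^+,\qquad \min(\Sigma,L)-\Sigma'\preceq I/L.
$$

The matrix $Y_1$ has rank at most $T(1+P)/L$. With probability tending to one, uniformly over codewords,

$$
\|Y_0\|\le cN,\qquad \|Y_1\|\le cN,\qquad \|Y_2\|\le cN/\sqrt L.
$$

This follows from Chebyshev's inequality, since each matrix has $K$ i.i.d. rows. By covering the factors of a singular value decomposition, the matrices with the rank and norm allowed for $Y_1$ admit an $(N/\sqrt L)$-net of logarithmic size at most $cN^2L^{-1}\log L$.

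Let $\bar p_{\mathbf s'}$ be the output density of the isotropic input with profile $\mathbf s'$. Let $\bar p$ be the average of its translates by net points, taken also over all rounded profiles. This density does not depend on the codeword. Since $\|\nabla\log\bar p_{\mathbf s'}(Y)\|\le2\|Y\|$, on the event above we have

$$
\log\bar p(Y)\ge\log\bar p_{\mathbf s'}(Y_0)-cN^2/\sqrt L-o(N^2).
$$

Next, $\det\Sigma\ge\det\Sigma'$, and the quadratic forms in $p_\Sigma(Y)$ and $p_{\Sigma'}(Y_0)$ both have the Gamma law with shape $KT$. Hence, with probability tending to one,

$$
\log p_\Sigma(Y)\le\log p_{\Sigma'}(Y_0)+o(N^2).
$$

By (17) and Proposition 1 at $t=1$, the variable $\log(p_{\Sigma'}/\bar p_{\mathbf s'})(Y_0)$ equals $I(\mathbf s')+o(N^2)$ in probability. By (26) and compactness, $I(\mathbf s')\le\alpha CN^2+o(N^2)$ uniformly. Choose $L$ large. Then for some $\epsilon>0$, uniformly over codewords,

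$$
\Pr\big(\log(p_\Sigma/\bar p)(Y)>\log M-\epsilon N^2\big)\to0.
$$

Summing over the disjoint decoding regions bounds the probability of correct decoding by $o(1)+e^{-\epsilon N^2}$. This proves (ii).

### B. The Cutoff Rate

Let $R_0=\sup_{\boldsymbol\mu\in\mathcal M}E_0(1,\boldsymbol\mu)$. Concavity gives $\alpha r_{cr}\le R_0\le\alpha C$. For $\Sigma=\operatorname{diag}(s)$ and $\Sigma'=U\Sigma U^\dagger$, Gaussian integration gives

$$
g_s(1)=-\log\int e^{-KB(U)}\,dU,\qquad B(U)=\log\det\frac{\Sigma+\Sigma'}2-\log\det\Sigma.
$$

For positive semidefinite $V,V'$, we have $\det(I+V+V')\le\det(I+V)\det(I+V')$. Thus $B\le\log\det\Sigma$. By (3) and concavity of the logarithm,

$$
g_{\mathbf s}(1)\le KQN\log(1+\tau P/N).
$$

This proves the explicit bound in (iii).

To see that $C>0$, let a small fixed positive fraction of the $s_j$ equal $2$, and the rest equal $1$. Strong concavity of $\log\det$ gives $B\ge\|\Sigma-\Sigma'\|^2/32$. The function $U\mapsto\|\Sigma-\Sigma'\|$ is $4$-Lipschitz and has second moment of order $N$. By concentration on the unitary group [31], it exceeds $c\sqrt N$ except with probability $e^{-cN^2}$. Hence $g_s(1)\ge cN^2$ and $\alpha C\ge R_0>0$.

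### C. The Critical Rate Is Strictly Below Capacity

It suffices to show that $R_0<\alpha C$. We do this by adding a little noise.

For $u\in[0,1]$, let $I(u)$ be the mutual information of the isotropic input when every $s_{qj}$ is increased by $u$. Let $p_U$ and $p_U^u$ be the original and noisier channel densities, and put $\bar p^u=\int p_U^u\,dU$. Cauchy–Schwarz, followed by Jensen's inequality under $p_U^u\,dU\,dY$, gives

$$
e^{-g_{\mathbf s}(1)}\ge\Big(\iint\sqrt{p_U\,\bar p^u}\,dU\,dY\Big)^2\ge e^{-I(u)-D(p_U^u\|p_U)}.
$$

The divergence is $K\sum_{q,j}[u/s_{qj}-\log(1+u/s_{qj})]\le KTu^2/2$. Therefore

$$
g_{\mathbf s}(1)\le I(u)+KTu^2/2. \tag{27}
$$

We next show that $I(u)$ decreases at a definite rate. Consider one block. Put $A=U\operatorname{diag}(s+u)^{-1}U^\dagger$, $\hat A=\mathbb E[A|Y]$ and $\bar A=\operatorname{Tr}A/\tau$. By de Bruijn's identity, this block contributes $\mathbb E\|Y(A-\hat A)\|^2$ to $-I'(u)$.

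Work in a basis where $Y^\dagger Y=\operatorname{diag}(\lambda_1,\dots,\lambda_\tau)$, including any zero eigenvalues. The posterior weight is $\exp(-\sum_i\lambda_iA_{ii})$, and $\hat A$ is diagonal by symmetry. Let $E_{ij}$ be a matrix unit with $i\ne j$. Integrating $A_{ij}$ by parts along the complexified conjugation field $A\mapsto[E_{ij},A]$ gives

$$
(\lambda_i-\lambda_j)\,\mathbb E[\,|A_{ij}|^2\,|\,Y]=\hat A_{jj}-\hat A_{ii}.
$$

It follows that

$$
\begin{aligned}
\mathbb E[\,\|Y(A-\hat A)\|^2\,|\,Y]&\ge\sum_{i<j}(\lambda_i+\lambda_j)\,\mathbb E[\,|A_{ij}|^2\,|\,Y]\\
&\ge\sum_{i<j}|\hat A_{ii}-\hat A_{jj}|\ge\frac\tau2\sum_i|\hat A_{ii}-\bar A|.
\end{aligned}
$$

On the other hand, Jensen's inequality gives $\log h\ge-\bar A\sum_i\lambda_i$. For any $b>0$, the relative entropy of the posterior with respect to Haar measure is therefore at most

$$
\sum_i\lambda_i(\bar A-\hat A_{ii})\le bN\sum_i|\hat A_{ii}-\bar A|+\sum_i(\lambda_i-bN)^+.
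$$

Its expectation is the mutual information of the block. Summing over blocks yields

$$
I(u)\le-\frac{2bN}\tau I'(u)+\mathbb E\sum_{q,i}(\lambda_{qi}-bN)^+. \tag{28}
$$

Take a maximizing sequence for $R_0$. It is tight by (7), so a subsequence converges weakly to a tuple $\boldsymbol\mu^*$ that satisfies (7), possibly with unbounded support. Apply (23) with $\phi(s)=\min(s,L)$, and use the continuity noted after (26). For every $L$,

$$
R_0\le E_0(1,\boldsymbol\mu^{*[L]})+\frac{\alpha\beta(1+P)}L. \tag{29}
$$

Choose admissible profiles in $[1,L]$ that converge to $\boldsymbol\mu^{*[L]}$. With both lists ordered, $\lambda_{qi}\le\|G_q\|_{op}^2(s_{qi}+1)$, where $G_q$ is a standard Gaussian matrix. Put $c_1=2(\sqrt\beta+\sqrt\gamma)^2$. The event $\|G_q\|_{op}^2>c_1N$ has exponentially small probability. Hence, uniformly in $u$, the last term of (28) is at most

$$
N^2c_1\sum_q\int(s+1-b/c_1)^+\,d\mu_q^*+o(N^2).
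$$

The measures $\mu_q^*$ have finite means and $C>0$. We can thus fix $b$, independently of $L$, so that this term is at most $\alpha CN^2/2$ for large $N$.

Put $c_2=3b/\gamma$. Since $I'\le0$, (28) now gives $I-\alpha CN^2/2\le-c_2I'$. Integrate this inequality, using $I(0)\le\alpha CN^2+o(N^2)$. Then apply (27), let $N\to\infty$, and let $L\to\infty$ in (29). For all $u\in[0,1]$,

$$
R_0\le\frac{\alpha C}2\big(1+e^{-u/c_2}\big)+\frac{\alpha\beta u^2}2.
$$

For small $u>0$, the right side is strictly less than $\alpha C$. Hence $r_{cr}<C$. ∎

## References

[1] A. Karadimitrakis, A. L. Moustakas and R. Couillet, "Gallager bound for MIMO channels: Large-$N$ asymptotics," arXiv:1711.08632, 2017.

[2] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[3] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels I," *Inform. Control*, vol. 10, 1967.

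[4] H. Shin and M. Z. Win, "Gallager's exponent for MIMO channels: A reliability-rate tradeoff," *IEEE Trans. Commun.*, vol. 57, 2009.

[5] P. Kazakopoulos, P. Mertikopoulos, A. L. Moustakas and G. Caire, "Living at the edge: A large deviations approach to the outage MIMO capacity," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] J. Hoydis, R. Couillet and P. Piantanida, "The second-order coding rate of the MIMO quasi-static Rayleigh fading channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[7] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[8] B. Hassibi and T. L. Marzetta, "Multiple-antennas and isotropically random unitary inputs: The received signal density in closed form," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[9] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

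[10] W. Yang, G. Durisi and E. Riegler, "On the capacity of large-MIMO block-fading channels," *IEEE J. Sel. Areas Commun.*, vol. 31, 2013.

[11] I. Abou-Faycal and B. M. Hochwald, "Coding requirements for multiple-antenna channels with unknown Rayleigh fading," Bell Labs technical memorandum, 1999.

[12] S. Ray, M. Médard and L. Zheng, "On non-coherent MIMO channels in the wideband regime: Capacity and reliability," arXiv:cs/0603018.

[13] W. Yang, G. Durisi, T. Koch and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[14] J. Östman, W. Yang, G. Durisi and T. Koch, "Diversity versus multiplexing at finite blocklength," arXiv:1406.7315.

[15] C. Qi and T. Koch, "On noncoherent multiple-antenna Rayleigh block-fading channels at finite blocklength," arXiv:2503.01504.

[16] A. Guionnet and O. Zeitouni, "Large deviations asymptotics for spherical integrals," *J. Funct. Anal.*, vol. 188, 2002; addendum, vol. 216, 2004.

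[17] F. Hiai and D. Petz, "Eigenvalue density of the Wishart matrix and large deviations," *Infin. Dimens. Anal. Quantum Probab. Relat. Top.*, vol. 1, 1998.

[18] M. Skandera, "Inequalities in products of minors of totally nonnegative matrices," *J. Algebraic Combin.*, vol. 20, 2004.

[19] M. Farber and A. Postnikov, "Arrangements of equal minors in the positive Grassmannian," arXiv:1502.01434.

[20] A. Matytsin, "On the large-$N$ limit of the Itzykson–Zuber integral," *Nucl. Phys. B*, vol. 411, 1994.

[21] A. Guionnet, "First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models," *Commun. Math. Phys.*, vol. 244, 2004.

[22] A. Maillard and J.-C. Mourrat, "Efficient computation of the asymptotics of extensive-rank HCIZ integrals," arXiv:2609.07771.

[23] C. Itzykson and J.-B. Zuber, "The planar approximation II," *J. Math. Phys.*, vol. 21, 1980.

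[24] J. Hubbard, "Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts," *Phys. Rev. B*, vol. 17, 1978.

[25] S. Karlin and Y. Rinott, "Classes of orderings of measures and related correlation inequalities I," *J. Multivariate Anal.*, vol. 10, 1980.

[26] M. Fradelizi, M. Madiman and L. Wang, "Optimal concentration of information content for log-concave densities," in *High Dimensional Probability VII*. Birkhäuser, 2016.

[27] Yu. Baryshnikov, "GUEs and queues," *Probab. Theory Related Fields*, vol. 119, 2001.

[28] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, 1973.

[29] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.

[30] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

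[31] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*. Cambridge Univ. Press, 2010.
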